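# The Tate conjecture for surfaces of geometric genus one: multiplying by $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guo and Yang on the Tate conjecture for families of surfaces of geometric genus one with rational double points, and we remove its restriction on supersingular fibers. It follows that the Birch–Swinnerton-Dyer conjecture holds for elliptic curves of height one over global function fields of genus one, in every characteristic $p\ge5$.

## 1. Introduction

### 1.1. Statements of main results

The purpose of this paper is to show that singular fibers need no separate treatment in the Kuga–Satake approach to the Tate conjecture for surfaces of geometric genus one. For K3 surfaces, this approach goes back to Deligne [Del72] and was completed in odd characteristic by Madapusi Pera [MP15]. Moonen [Moo17] treated varieties in characteristic $0$ with $h^{2,0}=1$ and varying periods, and Hamacher, Yang and Zhao [HYZ] treated their smooth reductions. Guo and Yang [GY] then allowed rational double points (RDPs), which occur on Weierstrass models and on canonical models.

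We reprove the main theorem of [GY] in a stronger form. Its two applications improve as follows.

**Theorem 1.1.** *The BSD conjecture holds for all elliptic curves of height $1$ over global function fields of genus $1$ and characteristic $p\ge5$.*

In [GY] this is proved for $p\ge 11$, and for $p=5,7$ outside three cases.

**Theorem 1.2.** *The Tate conjecture holds for minimal smooth projective surfaces with $p_g=K^2=1$ and $h^{0,1}=0$ over finitely generated fields of characteristic $p\ge5$.*

In [GY] it is also assumed that $h^{1,0}=0$. Here is the general result, whose hypotheses are made precise in §4.1.

**Theorem 1.3** (Theorem 4.2). *Let $p>2$. Let $\mathcal X\to\mathsf M$ be a projective family of surfaces with at worst RDPs, generically smooth with $p_g=1$. Suppose that $\mathsf M$ is connected and open in a scheme $\overline{\mathsf M}$ which is smooth and proper over a smooth $\mathbb Z_{(p)}$-scheme $\mathsf B$, and that:*

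1. *the union of the discriminant locus and $\overline{\mathsf M}\smallsetminus\mathsf M$ stays generically reduced in codimension $1$ modulo $p$;*
2. *over $\mathbb C$, the Kodaira–Spencer map is nonzero along a general fiber of $\mathsf M\to\mathsf B$.*

*Then the minimal resolution of every fiber of $\mathcal X$ satisfies the Tate conjecture.*

The theorem in [GY] also requires a Kodaira–Spencer map of rank at least $2$ and a lattice polarization of discriminant prime to $p$. For the more singular fibers, it requires the resolution to be non-supersingular or to have the generic Hodge numbers. We need none of these conditions.

### 1.2. Ideas of proof

**The earlier method.** One maps a cover of $\mathsf M$ to an integral model $\mathscr S$ of a spin Shimura variety. By [MP15], the Tate classes on a fiber are then spanned by *special endomorphisms* $\zeta$ of an abelian variety. If $\zeta$ lifts to characteristic $0$ along the family, the Lefschetz $(1,1)$-theorem produces a divisor. The locus to which $\zeta$ deforms is cut out by one equation, so over a smooth base $\zeta$ either lifts or extends over the special fiber. This argument of Deligne [Del81] was combined with a comparison of monodromy groups in [HYZ].

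Near a singular fiber, the map to $\mathscr S$ is available only on an alteration $T$ of $\mathsf M$. The special fiber of $T$ may be reducible, and $\zeta$ might deform only along exceptional components. Guo and Yang overcome this by proving that their period morphisms contract exceptional curves. They use the $p$-adic Riemann–Hilbert functor, integral $p$-adic Hodge theory, rigidity of $F$-crystals and birational geometry, and this step is the source of their condition on Hodge numbers.

**Multiplying by $p$.** It is enough to lift a multiple of $\zeta$. The deformation ideals of $\zeta$ and $p\zeta$ satisfy
$$I(p\zeta)\equiv p\,I(\zeta)\pmod{I(\zeta)^2}.$$
Comparing valuations gives a dichotomy on *any* normal base (Proposition 4.4). Either the multiples of $\zeta$ deform to a Zariski dense set of points, or they extend over a whole connected component of the special fiber. So exceptional components cannot trap all the multiples of $\zeta$, and we may take $T$ to be the normalized graph of the period map, with no control on its geometry.

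It follows that the Tate conjecture passes from the generic fiber modulo $p$ to all its specializations, singular or not (Theorem 4.5). A monodromy argument then settles that one fiber (Proposition 4.6). We never consider the crystalline cohomology of a surface, and we do not need to descend the period map to a number field.

**What is borrowed.** The facts on Shimura varieties in §3.1 are due to Kisin and Madapusi Pera, and are also inputs to [GY]. From [GY] we take the use of Artin–Brieskorn resolution to extend period morphisms. We also take the idea of pinning down a comparison isomorphism at Noether–Lefschetz points, which is applied there to de Rham cohomology. Proposition 4.6 is the monodromy argument of [HYZ], with a connectedness theorem in place of auxiliary curves.

The quotients $I(p\zeta)/I(\zeta)$ of principal ideals define Terstiege's difference divisors [Ter11]. Zhu [Zhu] studied the whole sequence of these divisors on smooth Rapoport–Zink spaces by Grothendieck–Messing theory, and Lemma 2.3 is a computation of the same kind. To our knowledge, the dichotomy on a normal base and Theorem 4.5 are new. No result of [GY] is used in the proofs.

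### 1.3. Notations and conventions

Throughout, $p$ is an odd prime and $\ell\neq p$ is a prime. Smooth schemes are separated and of finite type. A *family of RDP surfaces* is a flat projective morphism $f:\mathcal X\to\mathsf M$ whose geometric fibers are irreducible normal surfaces with at worst RDPs. We write $\mathsf M^\circ$ for the open set over which $f$ is smooth.

Let $X$ be such a surface over a field $k$, and let $\breve X_{\bar k}$ be the minimal resolution of $X_{\bar k}$. A class in $H^2(\breve X_{\bar k},\mathbb Q_\ell(1))$ is *algebraic* if it lies in $\mathrm{NS}(\breve X_{\bar k})\otimes\mathbb Q_\ell$. A class in $H^2\oplus\mathbb Q_\ell^r$ is called algebraic if its first component is. For $k$ finitely generated, a *Tate class* in a representation of $\mathrm{Gal}_k$ is a vector fixed by an open subgroup. We say that $X$ *satisfies the Tate conjecture* if all Tate classes in $H^2(\breve X_{\bar k},\mathbb Q_\ell(1))$ are algebraic. These notions are unchanged by finitely generated extensions of $k$.

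On a normal integral noetherian scheme, an isomorphism between two lisse sheaves at the generic point extends uniquely to the whole scheme. We call this extension *by normality*.

## 2. Geometric preparations

### 2.1. Resolution and specialization

A *simultaneous resolution* of a family of RDP surfaces is a smooth proper algebraic space over the base, with a map to the family which is the minimal resolution on each geometric fiber.

**Theorem 2.1** (Artin–Brieskorn [Art74, Theorems 1 and 3]). *Let $\mathcal X\to\mathsf M$ be a family of RDP surfaces, with $\mathsf M$ of finite type over $\mathbb Z_{(p)}$. Every point of $\mathsf M$ has an étale neighborhood with a finite surjective cover over which $\mathcal X$ has a simultaneous resolution.*

In particular, let $R_0$ be a henselian local domain over $\mathsf M$. Then $\mathcal X$ has a simultaneous resolution over some local domain $R\supseteq R_0$ that is finite over $R_0$.

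**Lemma 2.2.** *Let $R$ be a noetherian local ring with $\ell\in R^\times$, and let $g:\mathcal Y\to\operatorname{Spec}R$ be a smooth proper algebraic space whose fibers are surfaces. If a global section of $R^2g_*\mathbb Q_\ell(1)$ is algebraic at some point, then it is algebraic at the closed point.*

*Proof.* Pull back to a discrete valuation ring joining the two points, large enough that the line bundles involved are defined over its fraction field. The total space is then regular, so these line bundles extend. Their Chern classes are sections of a lisse sheaf, so the linear relation expressing the given section persists at the closed point. ∎

### 2.2. Deforming the multiples of an endomorphism

Let $(O,\mathfrak m)$ be a complete noetherian local ring of residue characteristic $p$, and let $A$ be a projective abelian scheme over $O$. The scheme of endomorphisms of $A$ is unramified over $O$. So each endomorphism $\zeta$ of the closed fiber has a *deformation ideal* $I(\zeta)\subseteq\mathfrak m$: it lifts to $O/J$, necessarily uniquely, exactly when $J\supseteq I(\zeta)$. The formation of $I(\zeta)$ commutes with local base change.

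**Lemma 2.3.** $I(p\zeta)+I(\zeta)^2=p\,I(\zeta)+I(\zeta)^2$.

*Proof.* By Krull's intersection theorem we may assume that $O$ is artinian. We may also assume that $I=I(\zeta)$ has square zero. Give $I$ the trivial divided powers, and put $H=H^1_{\rm dR}(A/O)$.

By Grothendieck–Messing theory [Mes72, Ch. V], each endomorphism $\phi$ of $A_{O/I}$ acts on $H$, additively in $\phi$. For $J\subseteq I$, it lifts to $O/J$ if and only if the induced map
$$c(\phi):\mathrm{Fil}^1H\to H/\mathrm{Fil}^1H$$
vanishes modulo $J$. The matrix entries of $c(\phi)$ lie in $I$, so they generate $I(\phi)$. Since $c(p\zeta)=p\,c(\zeta)$, we get $I(p\zeta)=pI$. ∎

**Lemma 2.4.** *Let $(O,\mathfrak m)$ be a normal noetherian local domain with $0\ne p\in\mathfrak m$. Let $f_0,f_1,\dots$ be nonzero elements of $\mathfrak m$ with*
$$(f_{n+1},f_n^2)=(pf_n,f_n^2)\qquad\text{for all }n.$$
*If only finitely many primes of height one contain some $f_n$, then $p$ divides $f_n$ for large $n$.*

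*Proof.* We can write $f_{n+1}=f_ng_n$ with $g_n\in O$. Cancelling $f_n$ gives
$$(g_n,f_n)=(p,f_n).\tag{2.1}$$
Let $P$ be the finite set of primes in the statement. It is nonempty because $f_0\in\mathfrak m$.

Let $\nu$ be the valuation at a prime in $P$. The sequence $\nu(f_n)$ is nondecreasing and eventually positive, and (2.1) gives
$$\min(\nu(g_n),\nu(f_n))=\min(\nu(p),\nu(f_n)).$$
If $\nu(p)>0$, then $\nu(g_n)>0$ for large $n$, so $\nu(f_n)\to\infty$. Thus $\nu(f_n)>\nu(p)$ for large $n$, whether or not $\nu(p)$ is zero. For such $n$ we have $\nu(g_n)=\nu(p)<\nu(f_n)$.

At the height one primes outside $P$, both $f_n$ and $g_n$ are units. Since $O$ is normal and $P$ is finite and nonempty, $f_n/g_n\in\mathfrak m$ for large $n$. By (2.1), $g_n=ap+bf_n$ for some $a,b\in O$. Then $g_n(1-bf_n/g_n)=ap$, so $p$ divides $g_n$ and hence $f_{n+1}$. ∎

### 2.3. Étale covers and the special fiber

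In this subsection a subscript $0$ denotes the special fiber.

**Lemma 2.5.** *Let $O$ be an excellent henselian discrete valuation ring with uniformizer $p$. Let $N$ be a connected smooth proper $O$-scheme, let $\Delta\subset N$ be a closed subscheme, and put $N^\circ=N\smallsetminus\Delta$. Suppose that $N_0^\circ\neq\emptyset$, and that $\Delta_0$ is reduced at each of its points of codimension one in $N_0$. Then $\pi_1(N_0^\circ)\to\pi_1(N^\circ)$ is surjective.*

*Proof.* Let $Y$ be the normalization of $N$ in a connected finite étale cover of $N^\circ$. It suffices to show that $Y_0$ is irreducible. Since $O$ is henselian, $Y_0$ and $N_0$ are connected, and so $N_0$ is irreducible.

We first show that $Y_0$ is regular at each point $y$ with $\dim\mathcal O_{Y,y}\le2$. This is clear over $N^\circ$. Otherwise $y$ lies over a point $x\in\Delta_0$ of codimension one in $N_0$. By hypothesis, the maximal ideal of $B=\mathcal O^{sh}_{N,x}$ is $(p,d)$ for some $d$ vanishing on $\Delta$. The cover is étale over $B[1/d]$, and it is tame along $d=0$ because $B/d$ has characteristic $0$. Abhyankar's lemma [SGA1, XIII, 5.3] gives $\mathcal O^{sh}_{Y,y}\cong B[z]/(z^e-d)$ for some $e$. Modulo $p$ this is a discrete valuation ring.

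Suppose that $Y_0$ is reducible. Let $y$ be a generic point of the intersection of one component with the union of the others. Then the punctured spectrum of $\mathcal O_{Y,y}/p$ is disconnected, and so is that of its completion. By the previous paragraph $\dim \mathcal O_{Y,y}\ge3$, and by excellence $\widehat{\mathcal O}_{Y,y}$ is a domain. This contradicts Grothendieck's connectedness theorem [SGA2, XIII, 2.1]: a hypersurface in a complete local domain of dimension at least $3$ has connected punctured spectrum. ∎

## 3. Period morphisms

### 3.1. Recollections on spin Shimura varieties

Let $L$ be a self-dual quadratic $\mathbb Z_{(p)}$-lattice of signature $(n,2)$, with $n\geq 1$. Choose a level which is hyperspecial at $p$ and sufficiently small away from $p$. The Shimura variety of $\mathrm{GSpin}(L)$ then has a smooth quasi-projective model $\mathscr S$ over $\mathbb Z_{(p)}$, finite over a moduli scheme of polarized abelian varieties with level structure [Kis10, MP16].

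Let $\mathcal A\to\mathscr S$ be the resulting abelian scheme, and $\mathbf H$ its first $\ell$-adic cohomology. The monodromy of $\mathbf H$ lies in $\mathrm{GSpin}(L\otimes\mathbb Q_\ell)$, and the kernel of $\mathrm{GSpin}\to\mathrm{SO}$ acts by scalars. The representation $L\otimes\mathbb Q_\ell$ defines a lisse subsheaf $\mathbf L\subset\mathrm{End}(\mathbf H)$. An endomorphism of a fiber of $\mathcal A$ is *special* if its realization lies in $\mathbf L$, and we identify it with that realization. We use three facts.

**(S1)** Each component of $\mathscr S(\mathbb C)$ is the quotient of a component of the period domain of $L$ by a torsion-free arithmetic subgroup of $\mathrm{SO}(L_{\mathbb Q})$. There $\mathbf L=\mathbf L_B\otimes\mathbb Q_\ell$, where $\mathbf L_B$ is the tautological variation of $\mathbb Q$-Hodge structures of weight $0$. The Hodge classes in a fiber of $\mathbf L_B$ are the rational multiples of special endomorphisms.

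**(S2)** If $x$ is a point of $\mathscr S$ with values in a finitely generated field, then the Tate classes in $\mathbf L_{\bar x}$ are spanned by special endomorphisms of $\mathcal A_{\bar x}$.

**(S3)** If $O$ is as in §2.2, $A$ is the pullback of $\mathcal A$ along a map $\operatorname{Spec}O\to\mathscr S$, and $\zeta$ is special, then $I(\zeta)$ is principal.

In characteristic $0$, (S2) follows from (S1) and Faltings' theorem. In characteristic $p$ it is [MP15, Theorem 6.4], together with its extension to finitely generated fields in the same section. The $\ell$-independence assumed there is provided by [Kis17, Corollary 2.3.1]. Madapusi Pera's definition of "special" involves the other realizations as well, but (S2) for his definition shows that it agrees with ours.

Fact (S3) is [MP16, Corollary 5.17] when the residue field is algebraically closed. The general case follows because flat local base change preserves the minimal number of generators of an ideal.

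### 3.2. The period morphism in characteristic zero

**Proposition 3.1.** *Let $U$ be a smooth connected complex variety. Let $g:\mathcal Y\to U$ be a smooth proper algebraic space whose fibers are connected surfaces with $p_g=1$, and let $h$ be a line bundle on $\mathcal Y$ with $h^2>0$ on the fibers. Assume that the Kodaira–Spencer map $T_uU\to\mathrm{Hom}(H^{1,1}(\mathcal Y_u),H^{0,2}(\mathcal Y_u))$ is nonzero for some $u$.*

*After replacing $U$ by a connected finite étale cover, there are $\mathscr S$ as in §3.1 and $r\ge 0$ with the following property. Over any sufficiently large finitely generated field of definition $K\subset\mathbb C$, there are a morphism $\rho:U_K\to\mathscr S$ and an isomorphism of lisse sheaves on $U_K$*
$$\alpha:\rho^*\mathbf L\xrightarrow{\sim}R^2g_*\mathbb Q_\ell(1)\oplus\mathbb Q_\ell^r$$
*which, at every geometric point, takes special endomorphisms to algebraic classes.*

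*Proof. Step 1: Construct $\rho$ and $\alpha$ over $\mathbb C$.* On a fiber $V_1$ of $R^2g_*\mathbb Q(1)$, take the cup product with its sign reversed on $h^\perp$. This is a monodromy-invariant polarization, of signature $(b_2-2,2)$. By approximating diagonal entries $p$-adically, choose a positive definite rational quadratic space $V_2$ isometric to $-V_1$ over $\mathbb Q_p$. Then $V=V_1\oplus V_2$ is hyperbolic over $\mathbb Q_p$, so it contains a self-dual $\mathbb Z_{(p)}$-lattice $L$. This determines $\mathscr S$, and we put $r=\dim V_2$.

The monodromy group preserves a $\mathbb Z$-lattice in $V$, so on a finite étale cover it lies in the arithmetic group of (S1). We get a period map $\rho:U\to\mathscr S_{\mathbb C}$, algebraic by Borel's theorem [Bor72], and an isomorphism of variations of Hodge structures
$$\alpha_B:\rho^*\mathbf L_B\xrightarrow{\sim}R^2g_*\mathbb Q(1)\oplus\mathbb Q^r.$$
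Put $\alpha=\alpha_B\otimes\mathbb Q_\ell$.

*Step 2: Find a basis of classes which become Hodge.* This is Green's density argument (cf. [Voi03, §5.3.4]). Take a small analytic disc in $U$ along which the Kodaira–Spencer map is nonzero at the center $0$. Identify the fibers of the local system on the disc with $V$, and let $\omega(u)$ be a holomorphic generator of $H^{2,0}$. A real vector $z$ has type $(0,0)$ at $u$ exactly when $\langle z,\omega(u)\rangle=0$.

The $(0,0)$-component of $\omega'(0)$ is nonzero. So for some real $z_0$, the function $\langle z_0,\omega(u)\rangle$ has a simple zero at $0$. By Rouché's theorem, $\langle z,\omega(u)\rangle$ has a zero for every $z$ near $z_0$. Hence $V$ has a $\mathbb Q$-basis $z_1,\dots,z_m$ such that $z_i$ is a Hodge class at some point $u_i$ of the disc. There $z_i$ is a rational multiple of a special endomorphism. By the Lefschetz $(1,1)$-theorem, the first component of $\alpha_B(z_i)$ is a rational divisor class.

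*Step 3: Descend.* Let $K$ be a finitely generated field over which $g$, $\rho$, the points $u_i$, and these endomorphisms and divisors are defined. We may view $\alpha$ as a morphism of lisse sheaves on $U_{\bar K}$. For $\sigma\in\mathrm{Gal}_K$, its conjugate ${}^\sigma\!\alpha$ has stalk $\sigma\alpha_{u_i}\sigma^{-1}$ at $u_i$. Since $\sigma$ fixes both $z_i$ and $\alpha_{u_i}(z_i)$, the morphism ${}^\sigma\!\alpha-\alpha$ kills $z_i$ at $u_i$. It is constant on the disc, so it kills a basis of $V$ and vanishes. Thus $\alpha$ is defined over $K$.

Finally, the residue field of any point of $U_K$ embeds in $\mathbb C$ over $K$. So the last assertion follows from (S1) and the Lefschetz $(1,1)$-theorem. ∎

### 3.3. Extension to an alteration

**Proposition 3.2.** *Let $f:\mathcal X\to\mathsf M$ be a family of RDP surfaces over a smooth connected $\mathbb Z_{(p)}$-scheme. Assume that at some point of $\mathsf M^\circ(\mathbb C)$ we have $p_g=1$ and a nonzero Kodaira–Spencer map. Let $\mathsf N$ be a connected component of $\mathsf M_{\mathbb Z_p}$.*

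*Then there are a normal integral scheme $T$, proper, surjective and generically finite over $\mathsf N$, a morphism $\tau:T\to\mathscr S$, and an isomorphism*
$$\alpha:\tau^*\mathbf L\xrightarrow{\sim}R^2f_*\mathbb Q_\ell(1)\oplus\mathbb Q_\ell^r\qquad\text{over }T^\circ:=T\times_{\mathsf M}\mathsf M^\circ.$$
*At every geometric point of $T^\circ_{\mathbb Q}$, $\alpha$ takes special endomorphisms to algebraic classes.*

*Proof.* Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$, and put $\mathsf N^\circ=\mathsf N\times_{\mathsf M}\mathsf M^\circ$. The Kodaira–Spencer map is a map of vector bundles on the integral scheme $\mathsf M^\circ_{\mathbb Q}$, so it is nonzero on every complex component. Apply Proposition 3.1 to a component of $\mathsf N^\circ\otimes_{\mathbb Z_p}\mathbb C$. The field $K$ generates a finite extension of $\mathbb Q_p$. So $\rho$ and $\alpha$ are defined on a connected finite étale cover $U$ of $\mathsf N^\circ_{\mathbb Q_p}$.

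Let $\overline{\mathscr S}$ be a projective closure of $\mathscr S$. Take the closure of the image of $U$ in $\mathsf N\times\overline{\mathscr S}$, and let $T$ be its normalization in the function field of $U$. Then $T\to\mathsf N$ is proper, surjective and generically finite, and $T^\circ_{\mathbb Q}=U$.

We check that $T$ maps into $\mathscr S$, following [Del72, §6.6]. For a non-generic point $t\in T$, choose a discrete valuation ring $O$ of the function field dominating $\mathcal O_{T,t}$. Apply Theorem 2.1 to its henselization. It shows that an open subgroup of inertia acts trivially on $H^2$ of the generic surface, and hence on $\mathbf L$. This subgroup acts on $\mathbf H$ by scalars, which preserve the Weil pairing and so equal $\pm1$.

By the Néron–Ogg–Shafarevich criterion, $\mathcal A$ has good reduction after a finite extension of the valuation. The polarization and level structure extend, and $\mathscr S$ is finite over the moduli scheme. So the generic point of $T$ extends to a point of $\mathscr S$ over the new valuation ring. As $\overline{\mathscr S}$ is separated, $t$ maps into $\mathscr S$.

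Finally, $\alpha$ extends from $U$ to $T^\circ$ by normality. ∎

## 4. Proofs of theorems

### 4.1. A general statement

**Set-up 4.1.** Let $p>2$, and let $f:\mathcal X\to\mathsf M$ be a family of RDP surfaces over a smooth connected $\mathbb Z_{(p)}$-scheme. Assume the following.

- **(a)** *Compactification.* $\mathsf M$ is open in a scheme $\overline{\mathsf M}$ with a smooth proper morphism $\pi:\overline{\mathsf M}\to\mathsf B$, where $\mathsf B$ is smooth over $\mathbb Z_{(p)}$.
- **(b)** *Boundary.* $\mathsf M^\circ_{\mathbb F_p}$ is dense in $\mathsf M_{\mathbb F_p}$. Give $\Delta=\overline{\mathsf M}\smallsetminus\mathsf M^\circ$ its reduced structure. For each generic point $b$ of $\mathsf B_{\mathbb F_p}$, the fiber $\Delta_b$ is reduced at its points of codimension one in $\overline{\mathsf M}_b$.
- **(c)** *Periods.* At some point of $\mathsf M^\circ(\mathbb C)$ we have $p_g=1$, and the Kodaira–Spencer map is nonzero on the tangent space to the fiber of $\pi$.

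**Theorem 4.2.** *In Set-up 4.1, the fiber $\mathcal X_s$ satisfies the Tate conjecture for every point $s\in\mathsf M$, closed or not. That is,*
$$\mathrm{NS}(\breve{\mathcal X}_{\bar s})\otimes\mathbb Q_\ell=\bigcup_{G}H^2(\breve{\mathcal X}_{\bar s},\mathbb Q_\ell(1))^G,$$
*where $G$ runs over the open subgroups of $\mathrm{Gal}_{k(s)}$.*

**Remark 4.3** (Comparison with [GY, Set-up 4.1 and Theorem 4.2]). Our (a) is their (b), and our (c) is their (d) without the bound on the rank. Their condition (a) and their three alternative conditions on $s$ are dropped. Flatness, which they do not list, is automatic for their families: a flat limit of the generic fiber is a two-dimensional closed subscheme of an integral surface, so the Hilbert polynomial is constant.

Our (b) is their (c) and (e), stated for the union $\Delta=\mathsf D\cup\mathsf H$ of the discriminant $\mathsf D$ and $\mathsf H=\overline{\mathsf M}\smallsetminus\mathsf M$. This makes explicit two conventions of [GY].

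- $\mathsf D$ contains no component of $\mathsf M_{\mathbb F_p}$. This is part of the codimension bound recorded just after their set-up.
- The closure of $\mathsf D$ shares no divisor with $\mathsf H$ in $\overline{\mathsf M}_b$. This is used in their Proposition 4.7 and in Step 1 of the proof of their Theorem 4.18, where a lifted curve must meet $\mathsf D\cup\mathsf H$ in an étale divisor.

Without the second convention the hypothesis on $\mathsf D$ would lose its force, since on an affine space a substitution $x\mapsto x_0+px$ can push all of $\mathsf D_{\mathbb F_p}$ to infinity. We make no claim in that case.

### 4.2. A dichotomy for special endomorphisms

**Proposition 4.4.** *Let $T$ be an excellent normal integral noetherian scheme, flat over $\mathbb Z_{(p)}$, with a morphism $\tau:T\to\mathscr S$. For a global section $v$ of $\tau^*\mathbf L$, put*
$$\Sigma(v)=\{t\in T: v_{\bar t}\in\mathrm{End}(\mathcal A_{\bar t})\otimes\mathbb Q\}.$$
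*Then either $\Sigma(v)$ is Zariski dense in $T$, or $\Sigma(v)\cap T_{\mathbb F_p}$ is a union of connected components of $T_{\mathbb F_p}$.*

*Proof.* Since $v$ is a global section, at each $t\in\Sigma(v)$ the element $v_{\bar t}$ is Galois invariant, hence defined over $k(t)$. Endomorphisms of abelian schemes extend over discrete valuation rings, so $\Sigma(v)$ is stable under specialization. Assume that it is not dense. It suffices to show that $\Sigma(v)\cap T_{\mathbb F_p}$ is stable under generization in $T_{\mathbb F_p}$.

Let $t\in\Sigma(v)\cap T_{\mathbb F_p}$ and $O=\widehat{\mathcal O}_{T,t}$. This is a normal domain, by excellence. After scaling $v$, we may assume that $v_t$ is an endomorphism $\zeta$. By (S3), $I(p^n\zeta)=(f_n)$ for some $f_n\in\mathfrak m$. The lift of $p^n\zeta$ to $O/f_n$ has realization $p^nv$, since this holds at the closed point. So $V(f_n)$ maps into $\Sigma(v)$.

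As $\Sigma(v)$ is not dense, a single nonzero element of $\mathcal O_{T,t}$ vanishes on all the $V(f_n)$. Hence the $f_n$ are nonzero, and only finitely many height one primes of $O$ contain one of them. By Lemmas 2.3 and 2.4, $p$ divides some $f_n$. Thus $\operatorname{Spec}O/p$ maps into $\Sigma(v)$. By faithful flatness, its image contains every generization of $t$ in $T_{\mathbb F_p}$. ∎

### 4.3. Reduction to the generic fiber modulo $p$

The next theorem uses neither (a) nor (b).

**Theorem 4.5.** *Let $\mathcal X\to\mathsf M$ be as in Proposition 3.2, and let $\xi$ be a generic point of $\mathsf M_{\mathbb F_p}$. If $\mathcal X_\xi$ is smooth and satisfies the Tate conjecture, then $\mathcal X_s$ satisfies the Tate conjecture for every $s$ in the closure of $\xi$.*

*Proof.* Let $\mathsf N$ be the component of $\mathsf M_{\mathbb Z_p}$ containing $s$ and $\xi$. Take $T,\tau,\alpha$ from Proposition 3.2.

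*Step 1: Localize at $s$.* By Theorem 2.1 there is a simultaneous resolution $g:\mathcal Y\to\operatorname{Spec}R$, where $R$ is a local domain containing $\mathcal O^h_{\mathsf N,s}$ and finite over it. Put
$$\mathbf V=R^2g_*\mathbb Q_\ell(1)\oplus\mathbb Q_\ell^r.$$
Its stalk at the closed point is $\mathbf V_{\bar s}=H^2(\breve{\mathcal X}_{\bar s},\mathbb Q_\ell(1))\oplus\mathbb Q_\ell^r$. As $R$ is henselian, the global sections of $\mathbf V$ are the vectors in $\mathbf V_{\bar s}$ fixed by the Galois group of the residue field. Enlarging $R$, we may assume that all Tate classes in $\mathbf V_{\bar s}$ are global sections.

Let $T'$ be the normalization of an irreducible component of $T\times_{\mathsf N}\operatorname{Spec}R$ that dominates $\operatorname{Spec}R$. It is excellent, dominates $T$, and is proper and surjective over $\operatorname{Spec}R$. In particular it has a point over $\xi$. By normality, $\alpha$ extends to an isomorphism $\tau^*\mathbf L\cong\mathbf V$ over all of $T'$.

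The closed fiber of $T'$ is connected because $R$ is henselian, and it meets every nonempty closed subset of $T'$. Hence $T'_{\mathbb F_p}$ is connected.

*Step 2: Pass to special endomorphisms.* Let $t$ be a closed point of $T'$. Its residue field is finite over $k(s)$. By (S2), the Tate classes in $\mathbf V_{\bar s}\cong\mathbf L_{\bar t}$ are spanned by special endomorphisms of $\mathcal A_{\bar t}$. Let $v$ be one of these. By Step 1, it is a global section of $\mathbf V$, and hence of $\tau^*\mathbf L$ on $T'$. By Lemma 2.2, it suffices to show that $v$ is algebraic at one point of $T'$.

*Step 3: Apply the dichotomy.* Consider $\Sigma(v)\subseteq T'$, which contains $t$. If it is dense, it has a point lying over $T^\circ_{\mathbb Q}$. There $v$ is algebraic by Proposition 3.2.

Otherwise $\Sigma(v)$ contains $T'_{\mathbb F_p}$, by Proposition 4.4. So it has a point $y'$ over $\xi$. Let $y\in T^\circ$ be the image of $y'$. Then $v_{\bar y'}$ lies in $\mathrm{End}(\mathcal A_{\bar y})\otimes\mathbb Q$, so it is fixed by an open subgroup of $\mathrm{Gal}_{k(y)}$. The isomorphism $\alpha$ is defined over $T^\circ$, and $k(y)$ is finitely generated over $k(\xi)$. Hence the first component of $\alpha(v_{\bar y'})$ is a Tate class on $\mathcal X_\xi$, and it is algebraic by assumption. ∎

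### 4.4. The generic fiber modulo $p$

**Proposition 4.6.** *In Set-up 4.1, $\mathcal X_\xi$ satisfies the Tate conjecture for each generic point $\xi$ of $\mathsf M_{\mathbb F_p}$.*

*Proof.* The point $b=\pi(\xi)$ is a generic point of $\mathsf B_{\mathbb F_p}$. So $O=\mathcal O^{sh}_{\mathsf B,b}$ is an excellent discrete valuation ring with uniformizer $p$. Let $N$ be a connected component of $\overline{\mathsf M}\times_{\mathsf B}\operatorname{Spec}O$ with a point $\xi'$ over $\xi$, and let $N^\circ\subseteq N$ be the preimage of $\mathsf M^\circ$. By (b) and Lemma 2.5, the composite
$$\mathrm{Gal}_{k(\xi')}\to\pi_1(N^\circ_0)\to\pi_1(N^\circ)$$
is surjective. Hence a Tate class $v$ on $\mathcal X_\xi$ has finite orbit under $\pi_1(N^\circ)$.

Extend $v$ to a section over the countable ring $\mathcal O^{sh}_{N,\xi'}$, and embed this ring in $\mathbb C$. We get a point $u$ on the complex variety $N^\circ_{\mathbb C}=N^\circ\otimes_O\mathbb C$. It lies over the generic point of $\mathsf M$, so by (c) the Kodaira–Spencer map of $N^\circ_{\mathbb C}$ is nonzero at $u$.

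The class $v_u$ is fixed by a subgroup $\Gamma$ of finite index in the topological fundamental group of $(N^\circ_{\mathbb C},u)$. So it lies in $W\otimes\mathbb Q_\ell$, where $W=H^2(\mathcal X_u,\mathbb Q(1))^\Gamma$. By the theorem of the fixed part [Del71, 4.1.2], $W$ defines a constant subvariation of Hodge structures on the corresponding finite cover. If $W_{\mathbb C}$ contained the line $H^{2,0}$, this line would be flat and the Kodaira–Spencer map would vanish. Therefore $W$ consists of Hodge classes, and $v_u$ is algebraic. By Lemma 2.2, so is $v$. ∎

*Proof of Theorem 4.2.* For $s$ of characteristic $p$, combine Proposition 4.6 with Theorem 4.5.

For $s$ of characteristic $0$, embed $k(s)$ in $\mathbb C$. Choose an irreducible curve in $\mathsf M_{\mathbb C}$ through the resulting point, which meets $\mathsf M^\circ_{\mathbb C}$ and along which the Kodaira–Spencer map is not identically zero. By Theorem 2.1, there is a smooth connected curve $U$, quasi-finite over this curve and with a point $u$ over $s$, on which $\mathcal X$ has a simultaneous resolution $\mathcal Y$.

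Apply Proposition 3.1, with $h$ pulled back from a relatively ample bundle on $\mathcal X$. Take $K\supseteq k(s)$ large enough to define $u$ and the map $\mathcal Y\to\mathcal X$. By (S2), the Tate classes on $\mathcal Y_u$ lie in the span of the images of special endomorphisms, so they are algebraic. This case works for $\ell=p$ as well. ∎

### 4.5. Specializations to Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* By [Mil75, KT03], it suffices to prove the Tate conjecture for the minimal elliptic surface. This is the minimal resolution of the minimal Weierstrass model, which has at worst RDPs.

Let $\mathsf B=\operatorname{Spec}\mathbb Z_{(p)}[b_4,b_6,(4b_4^3+27b_6^2)^{-1}]$. Let $C\to\mathsf B$ be the Weierstrass cubic, with origin $e$, and put $\mathcal L=\mathcal O_C(e)$. The pairs $(a_4,a_6)\in H^0(\mathcal L^4)\oplus H^0(\mathcal L^6)$ form an affine space $\mathbb A=\mathbb A^{10}_{\mathsf B}$. It parametrizes the projective Weierstrass surfaces
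$$y^2=F,\qquad F=x^3+a_4x+a_6.$$
After a finite extension of the constant field, every Weierstrass model under consideration occurs in this family.

*The discriminant.* Let $t$ be a local coordinate on $C$. The singular points of the surfaces form the scheme $Z=\{y=F=\partial_xF=\partial_tF=0\}$, which is proper over $\mathbb A$. Let $D$ be its reduced image. For fixed $(t,x)$, these equations prescribe the value of $a_4$ and the $1$-jet of $a_6$, so they are three independent affine conditions. Hence $Z\to\mathsf B$ is smooth, with irreducible geometric fibers $Z_b$ of dimension $9$.

A general point of $Z_b$ is an ordinary double point, because $\mathcal L^6$ separates $2$-jets. It is also the only singular point of its surface. Indeed, two singular points lie over distinct points of $C$ and impose six independent conditions, so such pairs move in dimension $4+10-6=8$. Thus $Z\to\mathbb A$ is a closed immersion over a neighborhood of the generic point of $D_b$, and $D$ is smooth over $\mathsf B$ there. Also, $Z_b$ dominates both the space of $a_4$ and the space of $a_6$, so $D_b$ is not a coordinate hyperplane.

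*The compactification.* Pull the family back along the map $\phi:\mathbb A\to\mathbb A$ which squares the coordinates of $a_4$ and cubes those of $a_6$. Let $\mathsf M$ be the open set where the new family has at worst RDPs, and let $\overline{\mathsf M}=\mathbb P^{10}_{\mathsf B}$. As $p\ge5$, the map $\phi$ is étale over the generic point of each $D_b$. Since $D$ is stable under $(a_4,a_6)\mapsto(\lambda^2a_4,\lambda^3a_6)$, its preimage is a cone. The closure of this cone contains no fiber of the hyperplane at infinity. This proves (a) and (b).

The complex period map is dominant onto a domain of dimension $10$ [EGW, Theorem 1.1], while $\dim\mathsf B_{\mathbb C}=2$. So (c) holds, and Theorem 4.2 applies. ∎

*Proof of Theorem 1.2.* After a finite extension of the base field, the canonical model is a complete intersection of two sextics in $\mathbb P(1,2,2,3,3)$ [HYZ, Theorem 8.0.1]. Let $\mathsf M\subset|\mathcal O(6)|\times|\mathcal O(6)|$ be the open subscheme over $\mathbb Z_{(p)}$ where the intersection is a surface with at worst RDPs. Its period map is nonconstant [Cat79].

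The fiber over the generic point of $\mathsf M_{\mathbb F_p}$ is smooth by Bertini's theorem. It has the given invariants and ample canonical bundle, so it satisfies the Tate conjecture by [HYZ, Theorem C]. Theorem 4.5 now gives the conjecture for all fibers in characteristic $p$. ∎
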